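\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ac}{\mathcal{AC}}
\newcommand{\str}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title[Tug-of-war and option pricing: a short proof]{Tug-of-war and option pricing:\\ a short proof that the game has a value}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
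Nystr\"om and Parviainen price an option by means of a tug-of-war game with unbounded controls. Their main theorem identifies both values of this game with the unique viscosity solution to a parabolic equation containing the infinity Laplace operator. We give a short proof of the theorem by applying Perron's method to finite minima of smooth functions. No auxiliary games and no regularization of solutions are needed. Apart from It\^o calculus, the only result we quote is the theorem of sums.
\end{abstract}

\maketitle

\section{Introduction}

When trading moves prices, the two parties to an option have reason to push the underlying assets in opposite directions. Nystr\"om and Parviainen \cite{NP} model this conflict as a zero-sum stochastic differential game. They show that it determines a price, and that the price solves an equation in which an infinity Laplacian is added to the Black--Scholes operator. The purpose of this paper is to prove their theorem by a direct argument.

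\subsection{Price dynamics}

Fix $T>0$. Let $W=(W_1,\dots,W_{n+1})$ be a standard Brownian motion with respect to a complete, right-continuous filtration $\{\mathcal F_s\}$ on $(\Omega,\mathcal F,\mathbb P)$, and put $\widehat W=(W_1,\dots,W_n)$. Let $\mu\in\Rn$, let $\Sigma=\diag(\sigma_1,\dots,\sigma_n)$ with $\sigma_i>0$, and let $B$ be an invertible symmetric $n\times n$ matrix. The cases of interest are $B=I$ and $B=\Sigma$, see Remark \ref{rem:B}.

The holder and the issuer choose controls $A^+=(\theta^+,d^+)$ and $A^-=(\theta^-,d^-)$ with values in $\cH:=\mathbb S^{n-1}\times[0,\infty)$. The logarithms of the asset prices start from $X(t)=x$ and evolve according to
\begin{equation}\label{eq:dyn}
\begin{split}
dX(s)={}&\big(\mu+(d^++d^-)B(\theta^++\theta^-)\big)\,ds\\
&+\Sigma\,d\widehat W(s)+\Sigma(\theta^+-\theta^-)\,dW_{n+1}(s).
\end{split}
\end{equation}
The right-hand side does not involve $X$, so $X$ is obtained by integration.

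\subsection{The fair game value}

Given an interest rate $r$ and a pay-off $g$, the holder maximizes, and the issuer minimizes,
\[
J^{(x,t)}(A^+,A^-):=\E\big[e^{-r(T-t)}g(X(T))\big].
\]
We use the classes $\ac$ of admissible controls and $\str$ of admissible strategies from \cite{NP}. They are recalled in Section \ref{sec:prelim}.

\begin{definition}\label{def:values}
For $(x,t)\in\Rn\times[0,T]$, the two values of the game are
\[
\begin{split}
U^+(x,t)&:=\sup_{\rho^+\in\str}\ \inf_{A^-\in\ac}J^{(x,t)}(\rho^+(A^-),A^-),\\
U^-(x,t)&:=\inf_{\rho^-\in\str}\ \sup_{A^+\in\ac}J^{(x,t)}(A^+,\rho^-(A^+)).
\end{split}
\]
When they agree, their common value is the fair game value of the option.
\end{definition}

\subsection{Statement of the main result}

A prime denotes transposition. For $\xi\in\R$, $p\in\Rn\setminus\{0\}$ and a symmetric matrix $M$, let $\nu(p):=Bp/|Bp|$ and
\begin{equation}\label{eq:F}
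F(\xi,p,M):=2\nu(p)'\Sigma M\Sigma\nu(p)+\tfrac12\tr(\Sigma^2M)+\mu\cdot p-r\xi.
\end{equation}
The pricing equation, understood as in Definition \ref{def:visc}, is
\begin{equation}\label{eq:pde}
\begin{cases}
\partial_tu+F(u,Du,D^2u)=0&\text{in }\Rn\times(0,T),\\
u(\cdot,T)=g&\text{on }\Rn.
\end{cases}
\end{equation}
We assume throughout that, for some $L>0$ and all $x,y\in\Rn$,
\begin{equation}\label{eq:g}
|g(x)|\le L,\qquad |g(x)-g(y)|\le L|x-y|.
\end{equation}

\begin{theorem}\label{thm:main}
If $g$ satisfies \eqref{eq:g}, then $U^+=U^-$ on $\Rn\times[0,T]$, and this function is the unique viscosity solution to \eqref{eq:pde}.
\end{theorem}

\begin{remark}\label{rem:B}
This is \cite[Theorem 1.2]{NP}, where $g$ is also assumed to be positive. We include the matrix $B$ because two versions of the drift occur in \cite{NP}. The operator $F$ and the Bellman--Isaacs operators of that paper correspond to $B=I$, whereas the dynamics displayed in its Section 1.1 has $B=\Sigma$. The two choices give the same $F$ when all the $\sigma_i$ are equal. In general they do not, and the next example shows that the same $B$ must then be used in the game and in the equation. Theorem \ref{thm:main} covers both choices.
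\end{remark}

\begin{example}
Let $\mu=0$, $r=0$ and $g(x)=2+\cos(q\cdot x)$ with $q\ne0$. Put
\[
u(x,t)=2+e^{-c(T-t)}\cos(q\cdot x),\qquad c=\tfrac12|\Sigma q|^2+2\big(\Sigma q\cdot\nu(q)\big)^2.
\]
Then $Du$ is a multiple of $q$ and $\partial_tu+F(u,q,D^2u)=0$ everywhere, so $u$ is the viscosity solution to \eqref{eq:pde}. For $\Sigma=\diag(1,2)$ and $q=(1,1)'$ we get $c=23/2$ if $B=I$, and $c=25/2$ if $B=\Sigma$.
\end{example}

\subsection{Relation to the literature}

Tug-of-war was linked to the infinity Laplacian by Peres, Schramm, Sheffield and Wilson \cite{PSSW}, and the continuous time game is due to Atar and Budhiraja \cite{AB}. The proof in \cite{NP} builds on \cite{AB} and on \'Swi\c{e}ch \cite{Sw}. It first imposes a bound $d^\pm\le m$ and solves the two resulting Bellman--Isaacs equations. The solutions are identified with the values of the restricted games by means of sup-convolution, mollification, Alexandrov's theorem and Krylov's estimate. One then lets $m\to\infty$ in the operators, in the solutions and in the values. This requires an equicontinuity estimate, a reduction of the class of test functions, and the comparison principle of \cite{GGIS}. Heino \cite{H} takes the same route for the normalized $p(x,t)$-Laplacian.

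Our argument belongs to a different line of work, which adapts Ishii's version of Perron's method \cite{I} to stochastic problems, see Bayraktar and S\^irbu \cite{BS} and S\^irbu \cite{S1}. The closest predecessor is S\^irbu's asymptotic Perron method \cite{S2}, developed for compact action sets and continuous Hamiltonians. From it we take the plan of forming envelopes of functions which a player can secure by acting on a time grid. Such strategies go back to Krasovskii and Subbotin \cite{KS}. What we add is a purely analytic class of functions for which this plan works in spite of the unbounded controls and the singularity of $F$ at $p=0$.

Three further ingredients are borrowed. Lemma \ref{lem:pull} is a one-sided, quantitative form of \cite[Lemma 5.1]{NP}. The fixed point argument at the end of Section \ref{sec:game} is the usual one for strategies with delay, see \cite{BCR}. The quartic penalty in Section \ref{sec:pde}, and the observation that very little has to be required where the gradient vanishes, come from the theory of mean curvature flow, see \cite{ES}, \cite{CGG}, \cite{GGIS} and \cite{BG}.

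\subsection{Brief outline of the proof of Theorem \ref{thm:main}}

We call $v$ an upper function if it lies above $g$ at time $T$ and is the minimum of finitely many smooth functions, each of which is a classical supersolution wherever it attains the minimum. By pulling against the gradient of the function which currently attains the minimum, the issuer keeps the expected pay-off below $v$, up to a small error. The strength needed for this does not depend on the opponent. Hence the same rule gives both $U^+\le v$ and $U^-\le v$ (Section \ref{sec:game}). If $V_g$ is the infimum of all upper functions, then the symmetry between the players yields
\[
-V_{-g}\le U^\pm\le V_g.
\]
Perron's argument shows that $V_g$ and $V_{-g}$ are subsolutions (Section \ref{sec:perron}), and so $V_g+V_{-g}\le0$ by comparison (Section \ref{sec:pde}). Thus all four functions coincide.

\section{Preliminaries}\label{sec:prelim}

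\begin{definition}[Controls]
The class $\ac$ consists of the progressively measurable $\cH$-valued processes $A=(\theta,d)$ on $[0,T]$ for which
\[
\Lambda(A):=\sup_{\omega\in\Omega}\sup_{s\in[0,T]}d(s,\omega)<\infty.
\]
Two controls \emph{agree on $[0,\tau]$} if, almost surely, they are equal for a.e.\ $s\in[0,\tau]$.
\end{definition}

\begin{definition}[Strategies]\label{def:str}
The class $\str$ consists of the maps $\rho:\ac\to\ac$ with $\Lambda(\rho):=\sup_{A\in\ac}\Lambda(\rho(A))<\infty$ which have the following property for each $\tau\in[0,T]$. If $A,\tilde A$ agree on $[0,\tau]$ and $\Lambda(A)=\Lambda(\tilde A)$, then $\rho(A),\rho(\tilde A)$ agree on $[0,\tau]$ and $\Lambda(\rho(A))=\Lambda(\rho(\tilde A))$.
\end{definition}

\subsection{Viscosity solutions}

We write $z=(x,t)$, and $\phi\in C^{1,2}$ means that $\phi$, $\partial_t\phi$, $D\phi$ and $D^2\phi$ are continuous. Let $F^*$ and $F_*$ be equal to $F$ for $p\neq0$, and to $\limsup_{p\to0}F$ and $\liminf_{p\to0}F$, respectively, for $p=0$.

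\begin{definition}\label{def:visc}
Let $u:\Rn\times[0,T]\to\R$ satisfy $|u(x,t)|\le c(1+|x|)$ for some $c$. We call $u$ a viscosity subsolution with data $g$ if it is upper semicontinuous, $u(\cdot,T)\le g$, and
\[
\partial_t\phi+F^*(u,D\phi,D^2\phi)\ge0\quad\text{at }z_0
\]
whenever $\phi\in C^{1,2}$ touches $u$ from above at $z_0\in\Rn\times(0,T)$, that is, $\phi(z_0)=u(z_0)$ and $\phi>u$ elsewhere. Supersolutions are lower semicontinuous and are defined by reversing the inequalities and using $F_*$. A viscosity solution to \eqref{eq:pde} is a function with both properties.
\end{definition}

As usual, it is equivalent to test subsolutions at all local maxima of $u-\phi$, with $\phi$ defined only near the point. Indeed, one can add a constant and $|z-z_0|^4$ to $\phi$, and then glue $\phi$ to a large quadratic function by a cutoff. Since $F(-\xi,-p,-M)=-F(\xi,p,M)$, a function $u$ is a supersolution with data $g$ exactly when $-u$ is a subsolution with data $-g$.

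The substitution
\[
u(x,t)=e^{-r(T-t)}u_0(x+\mu(T-t),t)
\]
turns the values of the game with $\mu=0$, $r=0$ into those of the general game. Applied also to test functions, it is a bijection between the viscosity solutions of the two problems. \emph{We therefore assume from now on that $\mu=0$ and $r=0$}, and we write $F(p,M)$. This function is even in $p$, and it is linear and nondecreasing in $M$. The envelope $F_*$ is lower semicontinuous and nondecreasing in $M$.

\subsection{Relaxed subsolutions and upper functions}

Let $\|\cdot\|$ be the operator norm, put $\kappa:=(2+n/2)\|\Sigma\|^2$, and define
\[
G(p,M):=\begin{cases}F(p,M),&p\ne0,\\ \kappa\|M\|,&p=0,\end{cases}
\qquad
\cG\phi:=\partial_t\phi+G(D\phi,D^2\phi).
\]
Then
\begin{equation}\label{eq:G}
|G(p,M)|\le\kappa\|M\|,\qquad F_*\le F^*\le G,
\end{equation}
and $G$ is upper semicontinuous. A \emph{relaxed subsolution} is defined as in Definition \ref{def:visc}, with $G$ in place of $F^*$. By \eqref{eq:G}, every subsolution is a relaxed subsolution.

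In order that $t=0$ be an interior time, we define upper functions on the larger strip $Q:=\Rn\times[-1,T]$.

\begin{definition}\label{def:upper}
An \emph{upper function} for $g$ is a function $v=\min\{\phi_1,\dots,\phi_l\}$ on $Q$ such that $v(\cdot,T)\ge g$, each $\phi_i\in C^{1,2}(Q)$ is constant outside a compact set, and
\[
\cG\phi_i\le0\quad\text{on }\{\phi_i=v\},\qquad i=1,\dots,l.
\]
\end{definition}

The constant $L$ is an upper function, and so is the minimum of two upper functions. Moreover, \emph{every upper function is a viscosity supersolution on $Q$}. To see this, suppose that $v-\phi$ has a local minimum at an interior point, and choose $i$ with $\phi_i=v$ there. Then $\phi_i-\phi$ has a local minimum at the same point, and hence, at that point,
\begin{equation}\label{eq:super}
\partial_t\phi+F_*(D\phi,D^2\phi)\le\partial_t\phi_i+F_*(D\phi_i,D^2\phi_i)\le\cG\phi_i\le0.
\end{equation}

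\section{Playing the stochastic dynamic game\\ with an upper function}\label{sec:game}

This section contains the whole probabilistic part of the argument, which is the following bound.

\begin{lemma}\label{lem:game}
If $v$ is an upper function for $g$, then $U^\pm\le v$ on $\Rn\times[0,T]$.
\end{lemma}

\subsection{Pulling against the gradient}

For actions $a^\pm=(\theta^\pm,d^\pm)\in\cH$, the generator of \eqref{eq:dyn} is given by
\[
\begin{split}
\cL(a^+,a^-,p,M):={}&(d^++d^-)(\theta^++\theta^-)\cdot Bp+\tfrac12\tr(\Sigma^2M)\\
&+\tfrac12(\theta^+-\theta^-)'\Sigma M\Sigma(\theta^+-\theta^-).
\end{split}
\]
We let $\nu(0)$ be any fixed unit vector, so that $Bp=|Bp|\nu(p)$ for all $p$.

\begin{lemma}\label{lem:pull}
Let $m>0$ and $a^-=(-\nu(p),m)$. Then, for every $a^+\in\cH$,
\begin{align}
\cL(a^+,a^-,p,M)&\le\kappa\|M\|,\label{eq:pull1}\\
\cL(a^+,a^-,p,M)&\le F(p,M)+\frac{\kappa^2\|M\|^2}{2m|Bp|}\quad\text{if }p\ne0.\label{eq:pull2}
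\end{align}
\end{lemma}

\begin{proof}
Write $\nu=\nu(p)$ and $\zeta=\theta^++\theta^-=\theta^+-\nu$. As $\theta^+$ and $\nu$ are unit vectors, $\zeta\cdot\nu=-|\zeta|^2/2$. The first term of $\cL$ is therefore at most $-\frac m2|Bp||\zeta|^2\le0$. Since $b:=\theta^+-\theta^-=2\nu+\zeta$ has length at most $2$, we obtain \eqref{eq:pull1}. Furthermore,
\[
\tfrac12b'\Sigma M\Sigma b-2\nu'\Sigma M\Sigma\nu=\tfrac12\zeta'\Sigma M\Sigma(b+2\nu)\le\kappa\|M\||\zeta|.
\]
For $p\neq0$ this gives $\cL-F\le\kappa\|M\||\zeta|-\frac m2|Bp||\zeta|^2$, and \eqref{eq:pull2} follows by maximizing over $|\zeta|$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:game}}

Let $v=\min\{\phi_1,\dots,\phi_l\}$. The claim is clear at time $T$, so fix $(x,t)\in\Rn\times[0,T)$ and $\eps>0$. We abbreviate
\[
f_i(z,a^+,a^-):=\partial_t\phi_i(z)+\cL(a^+,a^-,D\phi_i(z),D^2\phi_i(z)).
\]

\smallskip\noindent\textbf{Step 1: a feedback rule.}
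For $z\in Q$, let $i(z)$ be the least $i$ with $\phi_i(z)=v(z)$, and define the Borel map
\[
a(z):=\big(-\nu(D\phi_{i(z)}(z)),\,m\big).
\]
We claim that $m$ can be chosen so large that
\begin{equation}\label{eq:feedback}
f_{i(z)}(z,a^+,a(z))\le\eps\qquad\text{for all }z\in Q,\ a^+\in\cH.
\end{equation}
Consider the compact sets
\[
K_i:=\{z\in Q:\ \phi_i(z)=v(z),\ \partial_t\phi_i(z)+\kappa\|D^2\phi_i(z)\|\ge\eps\}.
\]
If $z\notin K_{i(z)}$, then \eqref{eq:feedback} follows from \eqref{eq:pull1}. On $K_i$ we have $\cG\phi_i\le0$. By the definition of $G$, this forces $D\phi_i\ne0$ and $\partial_t\phi_i+F(D\phi_i,D^2\phi_i)\le0$ there. In particular, $\|D^2\phi_i\|^2/|BD\phi_i|$ is bounded on $K_i$, and \eqref{eq:pull2} gives \eqref{eq:feedback} at the remaining points once $m$ is large. We fix such an $m$.

\smallskip\noindent\textbf{Step 2: using the rule on a time grid.}
For $N\ge1$, let $h=(T-t)/N$ and $t_j=t+jh$. Given $A^+\in\ac$, we define the control $A^-=\alpha_N(A^+)$ and the process $Z(s)=(X(s),s)$, one interval at a time, by \eqref{eq:dyn} and
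\[
A^-(s)=a(x,t)\ \text{ on }[0,t],\qquad A^-(s)=a(Z(t_j))\ \text{ on }(t_j,t_{j+1}].
\]
Then $\Lambda(\alpha_N(A^+))=m$, and, for $0\le j<N$,
\begin{equation}\label{eq:delay}
A,\tilde A\text{ agree on }[0,t_j]\ \Longrightarrow\ \alpha_N(A),\alpha_N(\tilde A)\text{ agree on }[0,t_{j+1}].
\end{equation}

Suppose that $\Lambda(A^+)\le k$. The derivatives of the $\phi_i$ are continuous and compactly supported, and the coefficients in \eqref{eq:dyn} are bounded in terms of $k$ and $m$. Hence there is a constant $c_k$, independent of $N$ and $A^+$, such that
\[
f_i(\tilde z,a^+,a^-)\le f_i(z,a^+,a^-)+\eps+c_k|\tilde z-z|\qquad\text{if }d^+\le k,\ d^-=m,
\]
and $\E|Z(s)-Z(t_j)|\le c_k\sqrt h$ for $s\in[t_j,t_{j+1}]$.

The index $i=i(Z(t_j))$ is $\mathcal F_{t_j}$-measurable, and $v\le\phi_i$ with equality at $Z(t_j)$. We apply It\^o's formula on each of the finitely many events where $i$ is constant. The stochastic integrals have bounded integrands, so that, by \eqref{eq:feedback},
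\[
\begin{split}
\E\big[v(Z(t_{j+1}))-v(Z(t_j))\big]&\le\E\big[\phi_i(Z(t_{j+1}))-\phi_i(Z(t_j))\big]\\
&=\E\int_{t_j}^{t_{j+1}}f_i\big(Z(s),A^+(s),a(Z(t_j))\big)\,ds\\
&\le h\big(2\eps+c_k^2\sqrt h\big).
\end{split}
\]
Choose $N=N(k)$ so that $c_k^2\sqrt h\le\eps$. Summing over $j$ and using $g\le v(\cdot,T)$, we arrive at
\begin{equation}\label{eq:secure}
J^{(x,t)}\big(A^+,\alpha_{N(k)}(A^+)\big)\le v(x,t)+3\eps T\qquad\text{if }\Lambda(A^+)\le k.
\end{equation}

\smallskip\noindent\textbf{Step 3: the two values.}
Set $\rho^-(A^+):=\alpha_{N(\Lambda(A^+))}(A^+)$. Definition \ref{def:str} only compares controls with the same $\Lambda$, and for these the same grid is used. Thus $\rho^-\in\str$ by \eqref{eq:delay}, with $\Lambda(\rho^-)=m$, and \eqref{eq:secure} gives $U^-(x,t)\le v(x,t)+3\eps T$.

Next, let $\rho^+\in\str$ be arbitrary and let $N=N(\Lambda(\rho^+))$. Define
\[
A_0\equiv a(x,t),\qquad A_{j+1}:=\alpha_N(\rho^+(A_j)).
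\]
All these controls have $\Lambda=m$, and $A_0,A_1$ agree on $[0,t_0]$. By Definition \ref{def:str}, \eqref{eq:delay} and induction, $A_j$ and $A_{j+1}$ agree on $[0,t_j]$ for every $j\le N$. In particular, $A_N$ agrees with $\alpha_N(\rho^+(A_N))$ on $[0,T]$. Now \eqref{eq:secure}, with $A^+=\rho^+(A_N)$, reads
\[
J^{(x,t)}(\rho^+(A_N),A_N)\le v(x,t)+3\eps T.
\]
Hence $U^+(x,t)\le v(x,t)+3\eps T$ as well. We conclude by letting $\eps\to0$. \hfill$\Box$

\section{The equation $\partial_tu+F(Du,D^2u)=0$: comparison}\label{sec:pde}

We use the parabolic theorem of sums of Crandall and Ishii, \cite[Theorem 8.3]{CIL}, with the direction of time reversed. By a \emph{superjet} of $u$ we mean the value of $(\partial_t\phi,D\phi,D^2\phi)$ at a local maximum of $u-\phi$ in $\Rn\times(0,T)$, for some $\phi\in C^{1,2}$.

\begin{theorem}[Theorem of sums]\label{thm:sums}
Let $u_1,u_2:\Rn\times(0,T)\to\R$ be upper semicontinuous, and assume that all their superjets $(b,p,M)$ satisfy $b\ge-\kappa\|M\|$. Let $\psi$ be smooth, and suppose that $u_1(x,t)+u_2(y,t)-\psi(x,y,t)$ attains its maximum. Evaluate the derivatives of $\psi$ at a maximum point, and let $P=D^2_{(x,y)}\psi$. Then, for every $\lambda>0$, there are limits $(b_1,D_x\psi,M_1)$ and $(b_2,D_y\psi,M_2)$ of superjets of $u_1$ and $u_2$, respectively, such that $b_1+b_2=\partial_t\psi$ and
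\[
-(\lambda^{-1}+\|P\|)I\le\begin{pmatrix}M_1&0\\0&M_2\end{pmatrix}\le P+\lambda P^2.
\]
\end{theorem}

Relaxed subsolutions satisfy the assumption on the superjets by \eqref{eq:G}. For them, the upper semicontinuity of $G$ gives in addition
\begin{equation}\label{eq:sums}
\partial_t\psi+G(D_x\psi,M_1)+G(D_y\psi,M_2)\ge0.
\end{equation}

\begin{lemma}\label{lem:comp}
Let $u_1$ and $u_2$ be relaxed subsolutions with data $g$ and $-g$, respectively. Then, on $\Rn\times(0,T]$,
\[
\text{\rm(i)}\ \ u_1\le L\ \text{ and }\ u_2\le L,\qquad\qquad\text{\rm(ii)}\ \ u_1+u_2\le0.
\]
\end{lemma}

\begin{proof}
(i) This part concerns each function separately. For $\eta>0$, let $\phi=\eta\big(|x|^2+2\kappa(T-t)+1/t\big)$. Then $\cG\phi\le-\eta/t^2<0$ by \eqref{eq:G}. Since $u_i$ has linear growth, $u_i-\phi$ attains its maximum over $\Rn\times(0,T]$, and it can do so only at time $T$. Hence $u_i-\phi\le L$, and we let $\eta\to0$.

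(ii) Suppose that $(u_1+u_2)(x_0,t_0)>\delta/t_0$ for some $x_0$, some $t_0\in(0,T]$ and some $\delta>0$. Fix $\beta$ so large that $Ls-\beta s^4\le\delta/T$ for all $s\ge0$, and let
\[
\psi(x,y,t)=\beta|x-y|^4+\eta|x|^2+\delta/t.
\]
For small $\eta>0$, the function $u_1(x,t)+u_2(y,t)-\psi(x,y,t)$ is positive at $(x_0,x_0,t_0)$. It is at most $2L-\psi$ by (i), and it is nonpositive at time $T$ by \eqref{eq:g} and the choice of $\beta$. It therefore attains its maximum at a point $(x,y,t)$ with $0<t<T$ and $\psi(x,y,t)\le2L$. In particular, $x-y$ stays bounded and $\eta x\to0$ as $\eta\to0$.

We have $P\ge0$ and $P\neq0$, and we apply Theorem \ref{thm:sums} with $\lambda=1/\|P\|$, so that $P+\lambda P^2\le2P$. This gives $\|M_i\|\le2\|P\|$ and, on testing with vectors $(\xi,\xi)$, also $M_1+M_2\le4\eta I$. With $p=4\beta|x-y|^2(x-y)$, inequality \eqref{eq:sums} implies
\begin{equation}\label{eq:contra}
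\delta/T^2\le G(p+2\eta x,M_1)+G(-p,M_2).
\end{equation}
Let $\eta\to0$ along a sequence for which $x-y$, $M_1$ and $M_2$ converge. If $x-y\to0$, then $P\to0$, so $M_i\to0$ and the right-hand side of \eqref{eq:contra} tends to $0$ by \eqref{eq:G}. Otherwise $p\to p_0\ne0$, and the right-hand side tends to $F\big(p_0,\lim(M_1+M_2)\big)\le0$. Both cases contradict \eqref{eq:contra}.
\end{proof}

The equation is invariant under translations in time. Hence Lemma \ref{lem:comp} also applies to relaxed subsolutions on $Q$, with the conclusions valid for $t>-1$.

\section{Going to the envelope: proof of Theorem \ref{thm:main}}\label{sec:perron}

Define, on $Q$,
\[
V_g:=\inf\{v:\ v\text{ is an upper function for }g\}.
\]
If $v$ is an upper function, then $-v$ is a continuous subsolution with data $-g$, and so $v\ge-L$ by Lemma \ref{lem:comp}\,(i). Thus $|V_g|\le L$. Clearly $V_g$ is upper semicontinuous and $V_g(\cdot,T)\ge g$.

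\begin{lemma}\label{lem:paste}
Let $\phi\in C^{1,2}(Q)$ satisfy $\phi(\cdot,T)\ge g$, and let $O\subset Q$ be bounded and relatively open. If $\cG\phi\le0$ in $O$ and $\phi>V_g$ in $Q\setminus O$, then $\phi\ge V_g$ in $Q$.
\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty(\Rn)$ with $0\le\chi\le1$ and $\chi(x)=1$ for $(x,t)\in O$. Replacing $\phi$ by $\chi\phi+(1-\chi)(L+1)$ changes nothing in $O$ and preserves the hypotheses. We may thus assume that $\phi=L+1$ outside a compact set $K\subset Q$.

Each point of the compact set $K\setminus O$ has a neighborhood in which some upper function is smaller than $\phi$. Taking the minimum of finitely many of these and of the constant $L$, we obtain an upper function $v$ with $v<\phi$ in $Q\setminus O$. Then $\min\{v,\phi\}$ is an upper function, because $\phi$ attains this minimum only at points of $O$. Hence $V_g\le\phi$.
\end{proof}

\begin{lemma}\label{lem:perron}
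$V_g$ is a relaxed subsolution on $Q$ with data $g$.
\end{lemma}

\begin{proof}
For $y\in\Rn$ and $\eta>0$, the function
\[
\phi(x,t)=g(y)+\eta+L^2\eta^{-1}\big(|x-y|^2+2\kappa(T-t)\big)
\]
satisfies $\phi(\cdot,T)\ge g$ by \eqref{eq:g} and $\cG\phi\le0$ by \eqref{eq:G}. Lemma \ref{lem:paste}, with $O=\{\phi<L+1\}$, gives $V_g(y,T)\le g(y)+\eta$. Hence $V_g(\cdot,T)=g$.

Now let $\phi$ touch $V_g$ from above at an interior point $z_0$, and suppose that $\cG\phi(z_0)<0$. Put
\[
\tilde\phi(z)=\phi(z)+|z-z_0|^4-\eta,\qquad O=\{z\in Q:\ |z-z_0|^4<2\eta\}.
\]
The function $\cG\tilde\phi$ is upper semicontinuous, independent of $\eta$, and negative at $z_0$. For small $\eta>0$ it is therefore negative in $O$, and $O$ does not meet $\{t=T\}$. Outside $O$ we have $\tilde\phi>V_g$, and in particular $\tilde\phi(\cdot,T)\ge g$. Lemma \ref{lem:paste} now gives $V_g(z_0)\le\tilde\phi(z_0)=V_g(z_0)-\eta$, which is impossible.
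\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The dynamics \eqref{eq:dyn} is unchanged if we interchange $A^+$ and $A^-$ and replace $W_{n+1}$ by $-W_{n+1}$. Consequently, $-U^-$ and $-U^+$ are the two values of the game with pay-off $-g$ driven by the Brownian motion $(\widehat W,-W_{n+1})$. Lemma \ref{lem:game}, applied to both games, gives
\[
-V_{-g}\le U^\pm\le V_g\quad\text{on }\Rn\times[0,T].
\]
On the other hand, $V_g+V_{-g}\le0$ for $t>-1$ by Lemmas \ref{lem:perron} and \ref{lem:comp}. Hence
\[
U:=U^+=U^-=V_g=-V_{-g}\quad\text{on }\Rn\times[0,T].
\]
The function $U$ is bounded and equal to $g$ at time $T$. It is continuous, since $V_g$ and $V_{-g}$ are upper semicontinuous.

To see that $U$ is a supersolution in the sense of Definition \ref{def:visc}, let $\phi$ touch $U$ from below at $z_0\in\Rn\times(0,T)$. Choose upper functions $v_j$ with $v_j(z_0)\to U(z_0)$, and let $z_j$ minimize $v_j-\phi$ over a fixed small closed ball centered at $z_0$. Then
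\[
0\le(U-\phi)(z_j)\le(v_j-\phi)(z_j)\le(v_j-\phi)(z_0)\to0.
\]
As $U-\phi$ is continuous and vanishes only at $z_0$, it follows that $z_j\to z_0$. By \eqref{eq:super}, we have $\partial_t\phi+F_*(D\phi,D^2\phi)\le0$ at $z_j$ for large $j$, and hence at $z_0$ by lower semicontinuity. The same argument shows that $-U=V_{-g}$ is a supersolution with data $-g$. Thus $U$ is a viscosity solution to \eqref{eq:pde}.

Finally, let $u$ be any viscosity solution to \eqref{eq:pde}. Lemma \ref{lem:comp}, applied to the pairs $(u,-U)$ and $(U,-u)$, shows that $u=U$ for $t>0$. Both functions are continuous, so they also agree at $t=0$.
\end{proof}

\begin{thebibliography}{PSSW}

\bibitem[AB]{AB} R. Atar and A. Budhiraja, \emph{A stochastic differential game for the inhomogeneous $\infty$-Laplace equation}, Ann. Probab. 38 (2010), 498--531.

\bibitem[BG]{BG} G. Barles and C. Georgelin, \emph{A simple proof of convergence for an approximation scheme for computing motions by mean curvature}, SIAM J. Numer. Anal. 32 (1995), 484--500.

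\bibitem[BS]{BS} E. Bayraktar and M. S\^irbu, \emph{Stochastic Perron's method and verification without smoothness using viscosity comparison: the linear case}, Proc. Amer. Math. Soc. 140 (2012), 3645--3654.

\bibitem[BCR]{BCR} R. Buckdahn, P. Cardaliaguet and C. Rainer, \emph{Nash equilibrium payoffs for nonzero-sum stochastic differential games}, SIAM J. Control Optim. 43 (2004), 624--642.

\bibitem[CGG]{CGG} Y.-G. Chen, Y. Giga and S. Goto, \emph{Uniqueness and existence of viscosity solutions of generalized mean curvature flow equations}, J. Differential Geom. 33 (1991), 749--786.

\bibitem[CIL]{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem[ES]{ES} L. C. Evans and J. Spruck, \emph{Motion of level sets by mean curvature. I}, J. Differential Geom. 33 (1991), 635--681.

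\bibitem[GGIS]{GGIS} Y. Giga, S. Goto, H. Ishii and M.-H. Sato, \emph{Comparison principle and convexity preserving properties for singular degenerate parabolic equations on unbounded domains}, Indiana Univ. Math. J. 40 (1991), 443--470.

\bibitem[H]{H} J. Heino, \emph{A continuous time tug-of-war game for parabolic $p(x,t)$-Laplace type equations}, arXiv:1802.00656.

\bibitem[I]{I} H. Ishii, \emph{Perron's method for Hamilton--Jacobi equations}, Duke Math. J. 55 (1987), 369--384.

\bibitem[KS]{KS} N. N. Krasovskii and A. I. Subbotin, \emph{Game-Theoretical Control Problems}, Springer, New York, 1988.

\bibitem[NP]{NP} K. Nystr\"om and M. Parviainen, \emph{Tug-of-war, market manipulation and option pricing}, Math. Finance 27 (2017), 279--312. Numbering refers to arXiv:1410.1664.

\bibitem[PSSW]{PSSW} Y. Peres, O. Schramm, S. Sheffield and D. B. Wilson, \emph{Tug-of-war and the infinity Laplacian}, J. Amer. Math. Soc. 22 (2009), 167--210.

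\bibitem[S1]{S1} M. S\^irbu, \emph{Stochastic Perron's method and elementary strategies for zero-sum differential games}, SIAM J. Control Optim. 52 (2014); arXiv:1305.5083.

\bibitem[S2]{S2} M. S\^irbu, \emph{Asymptotic Perron's method and simple Markov strategies in stochastic games and control}, SIAM J. Control Optim. 53 (2015); arXiv:1402.7030.

\bibitem[Sw]{Sw} A. \'Swi\c{e}ch, \emph{Another approach to the existence of value functions of stochastic differential games}, J. Math. Anal. Appl. 204 (1996), 884--897.

\end{thebibliography}

\end{document}
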